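\documentclass{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\DeclareMathOperator{\CB}{CB}

\begin{document}

\title[The weak topological Erd\H{o}s--Milner theorem]{A short proof of the weak topological Erd\H{o}s--Milner theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Caicedo and Hilton showed that $\omega^{\omega^\alpha}\to_{top}(\omega^\beta,k)^2$ implies $\omega^{\omega^\alpha\cdot\beta}\to_{top}(\omega^\beta,k+1)^2$ for countable nonzero ordinals $\alpha,\beta$ and finite $k>1$. It follows that the topological Ramsey number of a countable ordinal against a finite one is countable.

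We give a short proof of their theorem from first principles. It rests on two lemmas about the Cantor--Bendixson rank of a set of ordinals at a point, and it needs neither the topological pigeonhole principle nor the theory of order-reinforcing ordinals.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The partition calculus of Erd\H{o}s and Rado \cite{ER56} asks for homogeneous sets of a prescribed order type. Erd\H{o}s and Milner \cite{EM72} proved that, for every countable ordinal $\tau$ and finite $k$, some countable ordinal is so large that each red-blue coloring of its pairs has a red-homogeneous set of type $\tau$ or a blue-homogeneous set of size $k$. The problem becomes harder if the red set must also carry the order topology of $\tau$.

\begin{definition}
A set of ordinals is a \emph{topological copy} of $\tau$ if, as a subspace, it is homeomorphic to $\tau$. It is a \emph{closed copy} of $\tau$ if it has order type $\tau$ and is closed in its supremum. In that case its increasing enumeration is a homeomorphism, so it is also a topological copy.

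The relation $\Omega\to_{top}(\tau,k)^2$ holds if each red-blue coloring of the pairs from $\Omega$ admits a red-homogeneous topological copy of $\tau$ or a blue-homogeneous set of size $k$. The least such $\Omega$ is denoted by $R^{top}(\tau,k)$. Using closed copies instead gives $\to_{cl}$ and $R^{cl}(\tau,k)$.
\end{definition}

Colorings of points of countable ordinal spaces were studied by Baumgartner and Weiss \cite{Bau86}. They obtained the pigeonhole principle that whenever $\omega^{\omega^\alpha}$, with $\alpha$ countable, is split into finitely many pieces, one piece contains a topological copy of the whole. Hilton \cite{Hil16a} later solved the general pigeonhole problem for ordinal spaces.

For pairs, Caicedo and Hilton \cite{CH17} introduced $R^{top}(\tau,k)$ and $R^{cl}(\tau,k)$ and showed that both are countable when $\tau$ is; see also \cite[Chapter 5]{Hil16b}. Subsequent work has concentrated on exact values and sharper bounds for small $\tau$ \cite{Mer19,Mer20,KS21,DGKST26}.

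\subsection{Our results}

We give a new proof of the main result of Caicedo and Hilton \cite[Theorem 10.2]{CH17}, which they call the weak topological Erd\H{o}s--Milner theorem.

\begin{theorem*}[Caicedo--Hilton]
For countable ordinals $\alpha,\beta>0$ and finite $k>1$,
\[
\omega^{\omega^\alpha}\to_{top}(\omega^\beta,k)^2
\quad\text{implies}\quad
\omega^{\omega^\alpha\cdot\beta}\to_{top}(\omega^\beta,k+1)^2.
\]
\end{theorem*}

The original proof, the only one we know of, sets up a two-parameter family of closed copies of $\omega^{\omega^\alpha}$. It uses the Baumgartner--Weiss principle to build a red set meeting each of these in a cofinal $\omega$-sequence. It then thins this set by a transfinite induction through the family, adapting an argument of Weiss. The passage from topological to closed copies relies on a further theorem of Baumgartner, that countable powers of $\omega$ are order-reinforcing.

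We keep one idea from that proof, which goes back to \cite{EM72}: choose the red set one point at a time, avoiding the blue neighbors of the earlier points. The rest is replaced by a computation of ranks. Blue neighborhoods have rank below $\omega^\alpha$, so finitely many of them cannot prevent us from choosing a new point of high rank. Doing this in every available interval gives a red set of rank at least $\beta$, and any such set contains a closed copy of $\omega^\beta$. No result about partition relations is quoted in the proof.

Section \ref{section:preliminaries} recalls some ordinal arithmetic. Section \ref{section:rank} defines the rank and proves the two lemmas we need. Section \ref{section:main} proves the theorem and recovers the bounds that follow from it, and Section \ref{section:questions} records a question that the argument leaves open.

\section{Preliminaries}\label{section:preliminaries}

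From now on all ordinals are countable, and $(\xi,x)$ is the set of ordinals strictly between $\xi$ and $x$. For $x>0$, let $\CB(x)$ be the last exponent in the Cantor normal form of $x$, and put $\CB(0)=0$. Writing $x=\eta+\omega^{\CB(x)}$, one sees that
\begin{equation}\label{eq:cb}
\text{if $\xi<x$ and $\nu<\CB(x)$, then }\ \xi+\omega^\nu\in(\xi,x)\ \text{ and }\ \CB(\xi+\omega^\nu)=\nu.
\end{equation}

The \emph{natural sum} $\#$ adds Cantor normal forms coefficient by coefficient. Two properties are immediate from this description: $\#$ is strictly increasing in each argument, and a natural sum of finitely many ordinals below $\omega^\alpha$ is below $\omega^\alpha$. The empty sum is $0$.

\section{The rank of a set at a point}\label{section:rank}

\begin{definition}\label{definition:rank}
Given a set $A$ of ordinals, define $\rho_A(x)$ by recursion on $x$. Put $\rho_A(0)=0$ and, for $x>0$,
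\[
\rho_A(x)=\min_{\xi<x}\ \sup\{\rho_A(a)+1\mid a\in A\cap(\xi,x)\},
\]
where $\sup\emptyset=0$.
\end{definition}

This is the usual Cantor--Bendixson rank of $x$ in the space $A\cup\{x\}$, but we use only the recursion. It says that, for $x>0$,
\begin{equation}\label{eq:rank}
\rho_A(x)\geq\gamma
\iff
\forall\delta<\gamma\ \ \forall\xi<x\ \ \exists a\in A\cap(\xi,x)\ \ \rho_A(a)\geq\delta.
\end{equation}

The first lemma turns ranks into closed copies. It is a standard fact in the tradition of Mazurkiewicz and Sierpi\'nski \cite{MS20}, and the same gluing of intervals occurs in \cite{Bau86,CH17}.

\begin{lemma}\label{lemma:copy}
If $\xi<x$ and $\rho_A(x)\geq\gamma>0$, then $A\cap(\xi,x)$ contains a closed copy of $\omega^\gamma$ with supremum $x$.
\end{lemma}

\begin{proof}
We use induction on $\gamma$. If $\gamma$ is a successor, let $\gamma_1,\gamma_2,\dots$ all equal its predecessor. Otherwise let them be nonzero and increase to $\gamma$. By \eqref{eq:rank}, the countable ordinal $x$ is a limit, and we can choose $\xi=a_0<a_1<a_2<\cdots$ with supremum $x$ so that $a_n\in A$ and $\rho_A(a_n)\geq\gamma_n$ for $n\geq1$.

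If $\gamma=1$, take $\{a_n\mid n\geq1\}$. If $\gamma>1$, the inductive hypothesis gives closed copies $C_n\subseteq A\cap(a_{n-1},a_n)$ of $\omega^{\gamma_n}$ with $\sup C_n=a_n$. Then $\bigcup_{n\geq1}(C_n\cup\{a_n\})$ is closed in its supremum $x$ and has order type $\sum_{n\geq1}(\omega^{\gamma_n}+1)=\omega^\gamma$.
\end{proof}

The second lemma finds a point of high rank outside finitely many sets of low rank.

\begin{lemma}\label{lemma:avoid}
Let $A_1,\dots,A_n$ be sets of ordinals, where $n\geq0$, and write
\[
\sigma(x)=\rho_{A_1}(x)\mathbin{\#}\cdots\mathbin{\#}\rho_{A_n}(x).
\]
If $\xi<x$ and $\CB(x)>\mu+\sigma(x)$, then some $a\in(\xi,x)$ with $\CB(a)\geq\mu$ belongs to none of the $A_i$.
\end{lemma}

\begin{proof}
We use induction on $x$. Increasing $\xi$, we may assume that it attains the minimum in the definition of every $\rho_{A_i}(x)$. Then each $y\in(\xi,x)$ satisfies $\rho_{A_i}(y)\leq\rho_{A_i}(x)$, with strict inequality if $y\in A_i$.

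By \eqref{eq:cb}, there is $y\in(\xi,x)$ with $\CB(y)=\mu+\sigma(x)$. If $y$ belongs to no $A_i$, take $a=y$. Otherwise $\sigma(y)<\sigma(x)$, so $\CB(y)>\mu+\sigma(y)$, and the inductive hypothesis supplies $a$ in $(\xi,y)$.
\end{proof}

\begin{remark}
Natural sums of Cantor--Bendixson ranks appear in Telg\'arsky's work on products \cite{Tel68}, and the case $\mu=0$ of Lemma \ref{lemma:avoid} is a local form of the natural-sum bound in Hilton's pigeonhole principle \cite[Theorem 4.5]{Hil16a}. In particular, the two lemmas reprove the Baumgartner--Weiss principle. If $x=\omega^{\omega^\alpha}$ is the union of $A_1,\dots,A_n$, then $\sigma(x)\geq\omega^\alpha$. Hence $\rho_{A_i}(x)\geq\omega^\alpha$ for some $i$, and this $A_i$ contains a closed copy of $x$.
\end{remark}

\section{The weak topological Erd\H{o}s--Milner theorem}\label{section:main}

\begin{theorem}[Caicedo--Hilton]\label{theorem:main}
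For countable ordinals $\alpha,\beta>0$ and finite $k>1$,
\[
\omega^{\omega^\alpha}\to_{top}(\omega^\beta,k)^2
\quad\text{implies}\quad
\omega^{\omega^\alpha\cdot\beta}\to_{top}(\omega^\beta,k+1)^2.
\]
The same holds with $\to_{cl}$ on both sides.
\end{theorem}

The plan is to build a red set that has one unit of rank for every $\omega^\alpha$ units of rank in the ambient ordinal.

\begin{proof}
Put $\lambda=\omega^\alpha$ and $\Omega=\omega^{\lambda\cdot\beta}$, and fix a red-blue coloring of the pairs from $\Omega$. For $v<\Omega$, let $N(v)$ be the set of $w\neq v$ such that $\{v,w\}$ is blue.

Suppose that some $N(v)$ contains a closed copy of $\omega^\lambda$. By hypothesis, this copy contains a red-homogeneous copy of $\omega^\beta$ of the required kind, or a blue-homogeneous set of size $k$, to which we can add $v$. Either way we are done. So by Lemma \ref{lemma:copy} we may assume that
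\begin{equation}\label{eq:small}
\rho_{N(v)}(x)<\lambda\qquad\text{for all $v<\Omega$ and all $x$.}
\end{equation}

There are countably many triples $(\xi,x,\delta)$ with $\xi<x\leq\Omega$ and $\CB(x)\geq\lambda\cdot(\delta+1)$. List them as $(\xi_n,x_n,\delta_n)_{n<\omega}$, and recursively choose
\[
a_n\in(\xi_n,x_n)\setminus\bigcup_{i<n}N(a_i)
\qquad\text{with}\qquad
\CB(a_n)\geq\lambda\cdot\delta_n.
\]
Lemma \ref{lemma:avoid} provides such a point. Indeed, by \eqref{eq:small} the natural sum $\sigma$ of the ordinals $\rho_{N(a_i)}(x_n)$, $i<n$, is below $\lambda$, so that $\CB(x_n)\geq\lambda\cdot\delta_n+\lambda>\lambda\cdot\delta_n+\sigma$. The set $A=\{a_n\mid n<\omega\}$ is red-homogeneous by construction.

We show by induction on $\gamma$ that, for $0<x\leq\Omega$,
\begin{equation}\label{eq:large}
\CB(x)\geq\lambda\cdot\gamma\quad\text{implies}\quad\rho_A(x)\geq\gamma.
\end{equation}
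Suppose that $\CB(x)\geq\lambda\cdot\gamma$, and let $\delta<\gamma$ and $\xi<x$. Then $(\xi,x,\delta)$ is on our list, so some $a\in A\cap(\xi,x)$ has $\CB(a)\geq\lambda\cdot\delta$. The inductive hypothesis gives $\rho_A(a)\geq\delta$. Hence $\rho_A(x)\geq\gamma$ by \eqref{eq:rank}.

In particular $\rho_A(\Omega)\geq\beta$, so $A$ contains a closed copy of $\omega^\beta$ by Lemma \ref{lemma:copy}.
\end{proof}

As in \cite{CH17}, iterating the theorem bounds the Ramsey numbers.

\begin{corollary}[Caicedo--Hilton]
For countable $\alpha>0$ and finite $k\geq1$,
\[
R^{top}(\omega^{\omega^\alpha},k+1)\leq R^{cl}(\omega^{\omega^\alpha},k+1)\leq\omega^{\omega^{\alpha\cdot k}}.
\]
Thus $R^{top}(\tau,k)$ and $R^{cl}(\tau,k)$ are countable for every countable $\tau$.
\end{corollary}

\begin{proof}
The case $k=1$ is trivial. To pass from $k$ to $k+1$, apply the closed version of Theorem \ref{theorem:main} with $\alpha\cdot k$, $\omega^\alpha$ and $k+1$ in the roles of $\alpha$, $\beta$ and $k$. For the last assertion, note that $\tau$ is an initial segment of some $\omega^{\omega^\alpha}$.
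\end{proof}

The recursion can also start from a finite red set, which gives the companion result \cite[Theorem 10.4]{CH17}. Here $R(m,k+1)$ is the finite Ramsey number.

\begin{theorem}[Caicedo--Hilton]
For countable $\alpha,\beta>0$ and finite $m\geq1$ and $k>1$, the relation $\omega^{\omega^\alpha}\to_{cl}(\omega^\beta\cdot m+1,k)^2$ implies
\[
\omega^{\omega^\alpha\cdot\beta}\cdot R(m,k+1)+1\to_{cl}(\omega^\beta\cdot m+1,k+1)^2.
\]
\end{theorem}

\begin{proof}
Let $\lambda=\omega^\alpha$ and $\Omega=\omega^{\lambda\cdot\beta}\cdot R(m,k+1)+1$, and fix a coloring. As before, we may assume \eqref{eq:small}. We may also assume that the nonzero multiples of $\omega^{\lambda\cdot\beta}$ in $\Omega$ include a red-homogeneous set $F=\{y_1<\dots<y_m\}$.

Build $A$ as above, additionally keeping each $a_n$ outside $N(y_1),\dots,N(y_m)$. Then $A\cup F$ is red-homogeneous and \eqref{eq:large} holds. With $y_0=0$, Lemma \ref{lemma:copy} gives closed copies $C_i\subseteq A\cap(y_{i-1},y_i)$ of $\omega^\beta$ with $\sup C_i=y_i$. The set $F\cup C_1\cup\dots\cup C_m$ is a closed copy of $\omega^\beta\cdot m+1$.
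\end{proof}

\section{Questions}\label{section:questions}

The theorem is called weak because the classical argument of Erd\H{o}s and Milner passes from $k$ to $2k$. Caicedo and Hilton expect the same improvement to be possible here \cite[Remark 10.3]{CH17}.

\begin{question}[Caicedo--Hilton]
Does Theorem \ref{theorem:main} remain true with $2k$ in place of $k+1$?
\end{question}

Our proof does not settle this. When only blue-homogeneous sets of size $2k$ are excluded, the hypothesis no longer yields \eqref{eq:small}, and one would have to handle points whose blue neighborhoods have large rank.

\end{document}
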